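\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}

\title{\bf A stable vacuum for fracton gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauging spacetime dipole symmetry leads to fracton gravity, a theory of a massless symmetric tensor whose helicity-1 sector contains ghosts. We show that Lorentz- and gauge-invariant self-interactions remove the ghosts around a uniform condensate of the curvature. We find necessary and sufficient conditions for an isotropic condensate to have positive-energy fluctuations, and we satisfy them with polynomial Lagrangians for any value of the quadratic couplings. All seven degrees of freedom propagate. In one example, five move at the speed of light and two at half that speed. The condensate is a strict local minimum of the non-linear energy, and small perturbations have a well-posed evolution. A family of stable vacua approaches the response of linearized gravity to time-dependent conserved sources. We also show that such interactions cannot bound the energy around the Lorentz-invariant vacuum, and that deforming the gauge symmetry does not allow a two-derivative cubic vertex.
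\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Fractons are excitations that cannot move in isolation. They appear in particular when a system conserves the dipole moment of a charge, in which case the associated gauge field is a symmetric spatial tensor \cite{Pretko,Review}. The resemblance of this field to a metric has motivated a search for relativistic theories of dipole symmetry that contain a graviton.

A covariant tensor with gauge transformation $\delta h_{\mu\nu}=\p_\mu\p_\nu\lambda$ was introduced in \cite{Blasi,Maxwell}. Afxonidis, Caddeo, Hoyos and Musso \cite{ACHM} derived this theory, fracton gravity, from ordinary one-form gauge fields for a spacetime dipole algebra. They found massless modes of helicity $\pm2$, $\pm1$ and $0$, coupled the theory to a curved background, and mapped Kerr--Schild solutions into it with the help of additional matter. They also excluded two-derivative cubic vertices for the undeformed gauge symmetry, and they expected stability in some range of the couplings.

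The same authors later showed that there is no such range \cite{Stability}, in agreement with the general analysis of \cite{Alvarez}. The helicity-1 modes generically grow with time, and their energy is always unbounded from below. They suggested that self-interactions might stabilize the theory around a Lorentz-breaking vacuum, and left this as an open question. To our knowledge it has remained open. The non-linear equations of \cite{Kim} are postulated without an action or a stability analysis, and the embedding in teleparallel gravity of \cite{Torsion} is linear. The recent work \cite{Casimir} obtains a positive Hamiltonian through a preferred-frame restriction that discards the helicity-1 sector.

Here we answer the question affirmatively, with no new fields or constraints and no explicit breaking of Lorentz invariance. The vacuum is a uniform and isotropic electric field of the tensor gauge theory. The idea of curing a ghost by giving an expectation value to a derivative is that of ghost condensation \cite{Ghost}, and the mode analysis is similar to that of Einstein-aether theory \cite{Aether}. The difficulty in the present case is that Lorentz invariance relates the kinetic and gradient terms of the different helicities, all of which must be positive at once.

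The paper is organized in the following way. Section~\ref{sec:fields} introduces the interacting theory and its canonical structure. In Section~\ref{sec:vacua} we classify the stable isotropic vacua and construct Lagrangians that realize all of them. In Section~\ref{sec:interactions} we extend the stability to the non-linear theory and compare with linearized gravity. Section~\ref{sec:invariant} examines the alternatives to breaking Lorentz invariance. We end with some open problems, and two appendices contain the longer derivations.

\section{Gauge fields and non-linear action}
\label{sec:fields}

We work in four dimensions with the mostly plus metric, and symmetrize with unit weight. The dynamical fields of \cite{ACHM} are a monopole and a dipole gauge field, with transformations
\begin{equation}
\delta a_\mu=\p_\mu\lambda_0+\lambda_{1\mu}\ ,\qquad \delta b_{\mu\nu}=\p_\mu\lambda_{1\nu}\ .
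\end{equation}
Write $b_{\mu\nu}-\p_\mu a_\nu=\frac12(B_{\mu\nu}+h_{\mu\nu})$. The antisymmetric part $B_{\mu\nu}$ is invariant, and the symmetric part changes by $\p_\mu\p_\nu\lambda$, with $\lambda=-2\lambda_0$. Its invariant curvature is
\begin{equation}
F_{\mu\nu\rho}=\p_\mu h_{\nu\rho}-\p_\nu h_{\mu\rho}
=W_{\mu\nu\rho}+\frac13\left(\eta_{\mu\rho}H_\nu-\eta_{\nu\rho}H_\mu\right)\ ,
\end{equation}
where $W$ is traceless and $H_\mu=\p^\nu h_{\nu\mu}-\p_\mu h$. Up to a total derivative, the free Lagrangian of \cite{ACHM} for the symmetric field is
\begin{equation}\label{free}
L_{\rm free}=-\frac g2F^2+g_1H^2=-\frac g2W^2+\frac{2g_1+g_2}{3}H^2\ ,\qquad g\equiv g_1-g_2\ .
\end{equation}
The square of a tensor always denotes its full contraction with itself. Linearized gravity corresponds to $g_2=0$.

The local gauge invariants of $h_{\mu\nu}$ are generated by $F$ and its derivatives \cite{Anomalies}. We allow any invariant Lagrangian with only first derivatives of $h_{\mu\nu}$,
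\begin{equation}\label{action}
{\cal L}=L(F)+{\cal L}_{B^2}\ ,\qquad L(F)=L_{\rm free}+O(F^4)\ .
\end{equation}
The function $L$ is smooth and invariant under the Lorentz group, including parity and time reversal. For ${\cal L}_{B^2}$ we take the decoupled massive two-form of \cite{ACHM} with the usual signs. It has positive energy and will play no further role.\footnote{In terms of the dipole curvature $H_{\mu\nu\rho}=\p_\mu b_{\nu\rho}-\p_\nu b_{\mu\rho}$, one has $F_{\mu\nu\rho}=2H_{\mu\nu\rho}-\p_\mu B_{\nu\rho}+\p_\nu B_{\mu\rho}$. The gauge-invariant coupling to a curved metric given in \cite{ACHM} therefore extends to \eqref{action}. Our stability results concern flat space.}

\subsection{Canonical structure}

The twenty independent components of the curvature are $F_{ijk}$ and
\begin{equation}
\begin{split}
A_i&=F_{0i0}=\dot h_{0i}-\p_ih_{00}\ ,\\
E_{ij}&=F_{0(ij)}=\dot h_{ij}-\p_{(i}h_{j)0}\ ,\\
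\omega_{ij}&=F_{ij0}=\p_ih_{j0}-\p_jh_{i0}\ .
\end{split}
\end{equation}
The remaining ones follow from $F_{0ij}=E_{ij}-\frac12\omega_{ij}$. The momenta conjugate to $h_{0i}$ and $h_{ij}$ are $\pi^i=\p L/\p A_i$ and $\pi^{ij}=\p L/\p E_{ij}$, while $\pi^{00}=0$. Wherever these relations can be solved for $A_i$ and $E_{ij}$, the Hamiltonian density is
\begin{equation}\label{ham}
{\cal H}={\cal U}(\pi^i,\pi^{ij},\omega_{ij},F_{ijk})+\pi^i\p_ih_{00}+\pi^{ij}\p_ih_{0j}\ ,
\end{equation}
with ${\cal U}=\pi^iA_i+\pi^{ij}E_{ij}-L$. The momenta evolve according to
\begin{equation}
\dot\pi^j=\p_i\pi^{ij}+2\p_i\frac{\p{\cal U}}{\p\omega_{ij}}\ ,\qquad
\dot\pi^{jk}=\p_i\left(\frac{\p{\cal U}}{\p F_{ijk}}+\frac{\p{\cal U}}{\p F_{ikj}}\right)\ .
\end{equation}
Varying $h_{00}$ gives one constraint, and its preservation in time gives a second,
\begin{equation}\label{gauss}
\p_i\pi^i=0\ ,\qquad \p_i\p_j\pi^{ij}=0\ .
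\end{equation}
The second is preserved identically. Together with $\pi^{00}=0$, these are the three commuting constraints found for the free theory in \cite{Stability}. There are thus $10-3=7$ degrees of freedom. It will be important that the constraints remain linear for any $L$.

\section{Isotropic vacua and massless modes}
\label{sec:vacua}

The equations of motion are divergences of functions of $F$, so they are solved by any constant curvature. The only rotationally invariant choice is
\begin{equation}\label{vac}
h_{ij}=\frac v3\,t\,\delta_{ij}\ ,\qquad H^\mu=(v,\bm 0)\ ,\qquad W_{\mu\nu\rho}=0\ .
\end{equation}
A time translation shifts $h_{ij}$ by a constant, which is a gauge transformation. For $v\neq0$, boosts are therefore the only continuous Poincar\'e transformations that are broken. We call this vacuum \emph{stable} if the quadratic Hamiltonian is positive on all fluctuations of non-zero spatial momentum that obey the constraints and are not pure gauge.

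In this section $A_i$, $E_{ij}$, $\omega_{ij}$ and $F_{ijk}$ denote fluctuations. We separate their traces,
\begin{equation}
E_{ij}=\sigma_{ij}+\frac\theta3\delta_{ij}\ ,\qquad
F_{ijk}=\hat F_{ijk}+\frac12(\delta_{ik}C_j-\delta_{jk}C_i)\ ,
\end{equation}
where $C_j=\p_ih_{ij}-\p_jh_{ii}$. Then $H^0=v+\theta$, $H_i=C_i-A_i$, and
\begin{equation}\label{Wcomp}
\begin{aligned}
W_{0i0}&=w_i\equiv\tfrac13(2A_i+C_i)\ , & W_{0ij}&=\sigma_{ij}-\tfrac12\omega_{ij}\ ,\\
W_{ij0}&=\omega_{ij}\ , & W_{ijk}&=\hat F_{ijk}+\tfrac12(\delta_{ik}w_j-\delta_{jk}w_i)\ .
\end{aligned}
\end{equation}
The linear term in the expansion of $L$ is proportional to $\theta$, a total derivative. Among the fluctuations, only $A_i$ and $C_i$ belong to the same representation of $O(3)$. The quadratic term is thus
\begin{equation}\label{L2}
L_2=\kappa_2\sigma^2+\kappa_0\theta^2+\kappa_1A^2+2\gamma\,A\cdot C-m_1C^2-\frac{m_2}{2}\hat F^2-\frac{m_3}{2}\omega^2\ .
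\end{equation}

Lorentz invariance imposes one relation on these coefficients. The tensor $W$ contains no singlet of the rotations that fix a timelike vector. Hence $\p L/\p W$ vanishes at $W=0$ for every timelike $H^\mu$, and $L_2$ cannot mix $H_i$ with $w_i$. This gives
\begin{equation}\label{ward}
\gamma=\kappa_1+2m_1\ ,
\end{equation}
in which case
\begin{equation}\label{diag}
\kappa_1A^2+2\gamma\,A\cdot C-m_1C^2=-\frac13(\kappa_1+4m_1)H_iH_i+3(\kappa_1+m_1)w^2\ .
\end{equation}
We will see in Subsection~\ref{sec:models} that there are no other relations.

\subsection{Conditions for stability}
\label{sec:modes}

Take the spatial momentum along $z$, and let a prime denote $\p_z$. Different helicities decouple.

The two tensor polarizations are related by a rotation, so it is enough to consider $h_{xy}=T$. Here $\sigma^2=2\dot T^2$ and $\hat F^2=4T'^2$, which gives
\begin{equation}\label{LT}
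L_T=2\kappa_2\dot T^2-2m_2T'^2\ .
\end{equation}

The vector sector consists of two copies of $h_{0x}=V$, $h_{zx}=U$. For these fields
\begin{equation}
A_x=\dot V\ ,\quad E_{zx}=\dot U-\tfrac12V'\ ,\quad \omega_{zx}=V'\ ,\quad C_x=U'\ ,\quad \hat F^2=U'^2\ .
\end{equation}
After integrating by parts we find
\begin{equation}\label{LV}
L_V=2\kappa_2\dot U^2+\kappa_1\dot V^2+2(\gamma-\kappa_2)\dot VU'-M_UU'^2-M_VV'^2\ ,
\end{equation}
with $M_U=m_1+m_2/2$ and $M_V=m_3-\kappa_2/2$. The mixing term is linear in the velocities, so it drops out of the energy. The propagation speeds $c$ solve
\begin{equation}\label{disp}
(2\kappa_2c^2-M_U)(\kappa_1c^2-M_V)-(\gamma-\kappa_2)^2c^2=0\ .
\end{equation}

The scalar sector contains $h_{00}$, $h_{0z}$, $h_{zz}$ and $h_{xx}=h_{yy}=\psi$. At non-zero momentum we can trade $h_{00}$ and $h_{0z}$ for $A_z$ and $E_{zz}$ without inverting any time derivative. The field $h_{zz}$ is then pure gauge. Since $C_z=-2\psi'$ and $\hat F=0$,
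\begin{equation}\label{LS}
L_S=\frac23\kappa_2(E_{zz}-\dot\psi)^2+\kappa_0(E_{zz}+2\dot\psi)^2+\kappa_1A_z^2-4\gamma A_z\psi'-4m_1\psi'^2\ .
\end{equation}
The equations for $A_z$ and $E_{zz}$ are the constraints \eqref{gauss}. Solving them leaves $L_S=K_0\dot\psi^2-M_0\psi'^2$, where
\begin{equation}
K_0=\frac{18\kappa_0\kappa_2}{2\kappa_2+3\kappa_0}\ ,\qquad
M_0=4m_1+\frac{4\gamma^2}{\kappa_1}=\frac{4(\kappa_1+m_1)(\kappa_1+4m_1)}{\kappa_1}\ .
\end{equation}
If $2\kappa_2+3\kappa_0=0$, a fluctuation of $E_{zz}$ alone obeys the constraints and has zero energy, so the vacuum is not stable.

Showing one copy of each sector, the energy density on the constraint surface is
\begin{equation}\label{E2}
\begin{split}
{\cal H}_2={}&2\kappa_2\dot T^2+2m_2T'^2+K_0\dot\psi^2+M_0\psi'^2\\
&+2\kappa_2\dot U^2+\kappa_1\dot V^2+M_UU'^2+M_VV'^2\ .
\end{split}
\end{equation}
All the quantities that are squared here are independent initial data. We conclude that \emph{the vacuum \eqref{vac} is stable if and only if}
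\begin{equation}\label{stable}
\boxed{\;
\begin{gathered}
\kappa_1>0\ ,\quad \kappa_2>0\ ,\quad m_2>0\ ,\quad 2m_1+m_2>0\ ,\quad 2m_3>\kappa_2\ ,\\
\kappa_0(2\kappa_2+3\kappa_0)>0\ ,\qquad (\kappa_1+m_1)(\kappa_1+4m_1)>0\ .
\end{gathered}\;}
\end{equation}
In that case the seven modes have linear dispersion relations with real non-zero speeds. Conservation of the positive energy excludes any growth in time, even when two speeds coincide.

As a check, the free theory has
\begin{equation}\label{freecoef}
\kappa_2=m_2=g\ ,\quad \kappa_1=g_2\ ,\quad \kappa_0=-\frac{2g_1+g_2}{3}\ ,\quad m_1=\frac g2-g_1\ ,\quad m_3=-\frac{3g}{2}\ .
\end{equation}
This gives $K_0=M_0=2g(2g_1+g_2)/g_2$, in agreement with \cite{Stability}. It also gives $M_U=-\kappa_1$ and $M_V=-2\kappa_2$, which is the ghost instability found there.

\subsection{Stable models}
\label{sec:models}

We now show that every point of the region \eqref{stable} comes from a Lorentz-invariant Lagrangian. Define
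\begin{equation}
X=-H_\mu H^\mu\ ,\qquad \Omega_{\mu\nu}=F_{\mu\nu\rho}H^\rho=W_{\mu\nu\rho}H^\rho\ .
\end{equation}
From \eqref{Wcomp}, to second order in the fluctuations,
\begin{equation}\label{invariants}
\begin{aligned}
W^2&=3w^2-2\sigma^2-\tfrac32\omega^2+\hat F^2\ , & \Omega^2&=v^2(\omega^2-2w^2)\ ,\\
(H^\mu W_{\mu\nu\rho})^2&=v^2(\sigma^2+\tfrac14\omega^2-w^2)\ , & (H^\mu\Omega_{\mu\nu})^2&=v^4w^2\ .
\end{aligned}
\end{equation}
The quadratic part of a function $P(X)$ is $(P_X+2v^2P_{XX})\theta^2-P_XH_iH_i$. Consider then
\begin{equation}\label{general}
\begin{split}
L={}&P(X)-\frac12\left[g+(m_2-g)\frac{X}{v^2}\right]W^2\\
&+\frac{\ell_1}{v^2}(H^\mu W_{\mu\nu\rho})^2+\frac{\ell_2}{v^2}\Omega^2+\frac{\ell_3}{v^4}(H^\mu\Omega_{\mu\nu})^2\ ,
\end{split}
\end{equation}
with
\begin{equation}
\begin{gathered}
\ell_1=\kappa_2-m_2\ ,\qquad \ell_2=-\tfrac14(\kappa_2+2m_2+2m_3)\ ,\\
\ell_3=3(\kappa_1+m_1)-m_3+\tfrac12(\kappa_2-m_2)\ .
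\end{gathered}
\end{equation}
For $P$ we take the cubic polynomial fixed by $P(0)=0$ and
\begin{equation}
P_X(0)=-\frac{2g_1+g_2}{3}\ ,\quad P_X(v^2)=\frac{\kappa_1+4m_1}{3}\ ,\quad (P_X+2v^2P_{XX})(v^2)=\kappa_0\ .
\end{equation}
By \eqref{diag} and \eqref{invariants}, this Lagrangian reduces to \eqref{L2} around the condensate. Around $F=0$ it reduces to \eqref{free}. Therefore, \emph{for any $g_1$ and $g_2$, every solution of \eqref{stable} is realized by adding quartic and sextic interactions to free fracton gravity}. The inequalities are strict, so stability survives small changes of $v$ and of the couplings.

When the free graviton has positive energy, $g>0$, two quartic terms suffice:
\begin{equation}
L=L_{\rm free}+\frac{\kappa+2g_1+g_2}{6v^2}(H^2)^2-\frac{3(g+2\kappa)}{4v^2}\,\Omega^2\ .
\end{equation}
This has $\kappa_2=m_2=g$, $\kappa_1=\kappa$, $m_1=0$, $m_3=3\kappa$ and $\kappa_0=\kappa+\frac23(2g_1+g_2)$, so it is stable for all large enough $\kappa$. However, the left-hand side of \eqref{disp} equals $-(\kappa+g/2)^2$ at $c=1$, so one of the vector speeds exceeds that of light.

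A sextic term avoids this. With $g_1=-g_2=1/2$, take
\begin{equation}\label{example}
L=-\frac12F^2+\frac12H^2+\frac{1}{4v^2}(H^2)^2-\frac{3}{2v^2}\,\Omega^2+\frac{3}{2v^4}(H^\mu\Omega_{\mu\nu})^2\ .
\end{equation}
Now $\kappa_1=\kappa_2=m_2=\gamma=1$, $\kappa_0=4/3$, $m_1=0$ and $m_3=3/2$. The vector modes decouple from each other, and the spectrum is
\begin{equation}
\begin{array}{c|c|c}
\text{helicity} & \text{Lagrangian} & \text{speed}\\ \hline
\pm2 & 2\dot T^2-2T'^2 & 1\\
\pm1 & \dot V^2-V'^2 & 1\\
\pm1 & 2\dot U^2-\frac12U'^2 & 1/2\\
0 & 4\dot\psi^2-4\psi'^2 & 1
\end{array}
\end{equation}
Five is the largest possible number of luminal modes in a stable vacuum. A larger number would require $m_2=\kappa_2$ and a double root of \eqref{disp} at $c^2=1$. With positive coefficients in \eqref{E2}, such a root needs $\gamma=\kappa_2$ and $M_U=2\kappa_2$. Then \eqref{ward} gives $\kappa_1=-2\kappa_2$, contradicting \eqref{stable}.

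\section{Interactions}
\label{sec:interactions}

A ghost is dangerous because interactions let it exchange energy with ordinary modes. We now check that the positivity found above survives the self-interactions, and then add sources.

\subsection{Non-linear energy and evolution}
\label{sec:nonlinear}

Assume \eqref{stable}. Since $\kappa_0\kappa_1\kappa_2\neq0$, the Legendre transform is smooth near the vacuum. Let
\begin{equation}
Y=(\pi^i,\delta\pi^{ij},\omega_{ij},F_{ijk})
\end{equation}
be the deviation of the gauge-invariant canonical variables from their vacuum values. We call $Y$ admissible if it obeys \eqref{gauss} and its last two entries derive from potentials. These conditions are linear, with constant coefficients. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product on a time slice, and $\|Y\|_s$ for the Sobolev norm with $s$ derivatives.

By isotropy, the only term of ${\cal U}$ linear in $Y$ is $\frac v3\delta\pi^{ii}$. The function ${\cal V}(Y)={\cal U}-{\cal U}_{\rm vac}-\frac v3\delta\pi^{ii}$ thus starts at second order. Because of the second constraint, only the transverse part of $h_{0j}$ contributes to the last term of \eqref{ham}:
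\begin{equation}
\int d^3x\,\delta\pi^{ij}\p_ih_{0j}=\int d^3x\,\delta\pi^{ij}\,\frac{\p_i\p_l}{\nabla^2}\,\omega_{lj}\equiv\frac12\langle Y,{\cal K}Y\rangle\ .
\end{equation}
The operator ${\cal K}$ is symmetric and bounded, and it commutes with derivatives. The energy of the perturbation is
\begin{equation}\label{energy}
{\cal E}[Y]=\int d^3x\,{\cal V}(Y)+\frac12\langle Y,{\cal K}Y\rangle\ .
\end{equation}
For localized perturbations this is exactly the Hamiltonian minus its vacuum value, since the subtracted term integrates to zero:
\begin{equation}
\int d^3x\,\delta\pi^{ii}=\frac12\int d^3x\,\bm x^2\,\p_i\p_j\delta\pi^{ij}=0\ .
\end{equation}

The quadratic part ${\cal E}_2$ of \eqref{energy} is the integral of \eqref{E2}. For momentum along $z$, an admissible $Y$ is a linear function of the velocities and gradients in \eqref{E2}, with coefficients independent of $|\bm k|$. Rotational invariance and Parseval's identity then give ${\cal E}_2\geq2c_*\|Y\|_0^2$ for some $c_*>0$. The constraints are linear, so this inequality applies to data of the full theory. The remainder ${\cal E}-{\cal E}_2$ comes only from ${\cal V}$. By Taylor's theorem it is bounded by $C_*\sup|Y|\,\|Y\|_0^2$ for small $Y$. Hence there is a $\delta>0$ such that
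\begin{equation}\label{positive}
{\cal E}[Y]\geq c_*\int d^3x\,|Y|^2\qquad\text{for all admissible $Y$ with }\sup|Y|\leq\delta\ .
\end{equation}
\emph{The condensate is a strict local minimum of the exact energy in its rest frame.} Only the amplitude of the perturbation has to be small. Its wavelength, spatial extent and total energy are arbitrary.

The same positivity controls the evolution. We show in Appendix~\ref{app:evolution} that admissible data with $\|Y(0)\|_3$ small enough have a unique solution, with
\begin{equation}\label{evolution}
\|Y(t)\|_3\leq C_1\|Y(0)\|_3\qquad\text{for}\qquad |t|\leq\frac{C_2}{\|Y(0)\|_3}\ .
\end{equation}
The positive constants $C_1$ and $C_2$ depend only on $L$ and $v$. No such bound holds in the generic free theory, whose vector modes grow as $|\bm k|t$ \cite{Stability}.

\subsection{Limit to linearized gravity}

Let us add the coupling $\frac12h_{\mu\nu}J^{\mu\nu}$, with $J^{\mu\nu}$ symmetric and conserved. The background \eqref{vac} is a linearized diffeomorphism, with $\xi_i=vtx_i/6$ and $\xi_0=-v\bm x^2/12$, so it drops out of this coupling. Consider the vacua
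\begin{equation}
\kappa_2=m_2=1\ ,\quad \kappa_1=\epsilon\ ,\quad \kappa_0=-\frac23-\epsilon\ ,\quad m_1=-\frac12+\epsilon\ ,\quad m_3=\frac32\ ,
\end{equation}
which satisfy \eqref{stable} for $0<\epsilon<1/4$. Comparing with \eqref{freecoef},
\begin{equation}\label{nearFP}
L_2=L_{\rm FP}-\frac32\omega^2+\epsilon\left(A^2+6A\cdot C-C^2-\theta^2\right)\ ,
\end{equation}
where $L_{\rm FP}$ is the Fierz--Pauli Lagrangian, $g_1=1$ and $g_2=0$. We compute the linear response to a Fourier mode of the source with $k_0\neq0$, $\bm k\neq0$ and $k_0^2\neq\bm k^2$.

The tensor sector is that of linearized gravity for every $\epsilon$. In the vector sector, at $\epsilon=0$,
\begin{equation}\label{LV0}
L_V=2(\dot U-V')^2-3V'^2\ .
\end{equation}
This quadratic form is non-degenerate, so the response is analytic in $\epsilon$ near zero. The first term is the Fierz--Pauli one. The unique solution at $\epsilon=0$ is therefore that of linearized gravity in the gauge $V=0$.

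In the scalar sector, at $\epsilon=0$,
\begin{equation}
L_S=4\psi(\dot E_{zz}-A_z')-2\dot\psi^2+2\psi'^2\ .
\end{equation}
This has a single null direction, $A_z=\dot\chi$ and $E_{zz}=\chi'$. It is a linearized diffeomorphism with $\chi=\dot\xi_z-\xi_0'$, so it is not sourced. Along it the last term of \eqref{nearFP} equals $\epsilon(\dot\chi^2-\chi'^2)$, which is non-degenerate off the light cone. Eliminating $\chi$ then changes the equations for the other variables only at order $\epsilon$.

Thus, for every such mode of any conserved source,
\begin{equation}
h_{\mu\nu}=h^{\rm FP}_{\mu\nu}+\p_\mu\xi_\nu+\p_\nu\xi_\mu+O(\epsilon)\ ,
\end{equation}
where $h^{\rm FP}_{\mu\nu}$ is the response of linearized gravity. In contrast with the exact map of \cite{ACHM}, this is a limit, but it needs neither a Kerr--Schild form nor auxiliary matter. A static point mass $M$ can be treated directly with \eqref{LS}:
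\begin{equation}
h_{00}=\frac{1-2\epsilon}{(1-4\epsilon)(2-5\epsilon)}\,\frac{M}{16\pi r}\ ,\qquad
h_{ij}=\frac{1-3\epsilon}{1-2\epsilon}\,h_{00}\,\delta_{ij}\ .
\end{equation}
The potential is attractive and tends to the linearized Schwarzschild solution.

Two differences with gravity remain. One of the vector speeds in this family is superluminal, since the roots $c^2$ of \eqref{disp} add up to more than $1/\epsilon$. Moreover, the limit is not uniform as $k_0\to0$. By \eqref{LV0}, a current that is stationary in the frame of the condensate produces a field $V$ of sign opposite to that in linearized gravity. This happens in every stable vacuum, because $M_V>0$.

\section{The Lorentz-invariant vacuum}
\label{sec:invariant}

One may ask whether interactions could instead repair the vacuum $F=0$. They do not change the quadratic action there, but they might bound the energy at large amplitude. We now show that they do not.

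Take fields $h_{0x}=V$ and $h_{zx}=U$ that depend on $t$ and $z$, with arbitrary amplitude. Their curvature is invariant under $(t,z)\to-(t,z)$. The momenta $\pi^z$ and $\pi^{zz}$ are odd under this reflection, so they vanish and \eqref{gauss} holds exactly. With $\p_\pm=\p_t\pm\p_z$ and $u_\pm=V\pm U$, the Lagrangian is a function of
\begin{equation}
p=\p_+u_-\ ,\qquad q=\p_-u_+\ ,\qquad r=\p_-u_-\ ,\qquad s=\p_+u_+\ .
\end{equation}
These are independent functions of $z$ on the initial slice. A boost along $z$ leaves $p$ and $q$ fixed, and rescales $r$ and $s$ by inverse factors. At $r=0$, it follows that $L$ is independent of $s$ and that $L_r=sL_{rs}$, where subscripts denote derivatives and $L_{rs}$ is independent of $s$. The energy density at $r=0$ is then
\begin{equation}
\frac{s+q}{2}L_q+\frac p2(L_p+L_r)-L=\frac s2\left(L_q+pL_{rs}\right)+\text{terms independent of }s\ .
\end{equation}
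For small $p$ and $q$ the coefficient is fixed by the free Lagrangian,
\begin{equation}
L_q+pL_{rs}=\tfrac12(2g_1-g_2)\,q+\tfrac12(3g_2-2g_1)\,p+\dots\ ,
\end{equation}
which is non-zero unless $g_1=g_2=0$. We can therefore fix compactly supported profiles for $p$ and $q$, and make the energy per unit area arbitrarily negative by varying $s$. No Lagrangian $L(F)$ with a non-zero quadratic part has an energy bounded from below on all data obeying \eqref{gauss}.

There is also a kinematic obstruction, which does not depend on the Lagrangian. In a unitary theory with a Poincar\'e-invariant vacuum, a covariant field in the representation $(j_L,j_R)$ creates from the vacuum only those massless particles whose helicity has modulus $|j_L-j_R|$ \cite{Weinberg}. The curvature belongs to $(\frac32,\frac12)\oplus(\frac12,\frac32)\oplus(\frac12,\frac12)$. As long as it is a gauge-invariant operator, it cannot create a graviton from such a vacuum. Neither can the linearized Riemann tensor, which is a derivative of $F$.

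Both arguments use the gauge invariance of $F$. It was suggested in \cite{ACHM} that the gauge transformation could acquire field-dependent terms, as it does in general relativity, and that this might allow two-derivative interactions. Appendix~\ref{app:cubic} excludes this at cubic order. For $g_2\neq0,\,g_1,\,-2g_1$, \emph{no local, Poincar\'e- and parity-invariant deformation of the theory of $h_{\mu\nu}$ and of its gauge symmetry contains a two-derivative cubic vertex}, up to field redefinitions. This holds even if terms with more derivatives are allowed.

\section{Conclusions}

We have shown that the gauge theory of spacetime dipole symmetry has vacua in which the massless graviton and all its lower-helicity partners carry positive energy. The stable isotropic vacua are characterized by \eqref{stable}, and all of them arise from polynomial Lagrangians. The model \eqref{example} has luminal gravitons and no superluminal mode. The number of degrees of freedom is that of the free theory, and positivity extends to the exact energy through \eqref{positive}.

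These results are classical and local in field space. We have not proved that small solutions remain smooth beyond the time in \eqref{evolution}, and shocks may form as in other quasilinear wave equations. It would be interesting to see whether the freedom in $L$ can be used to prevent them. In view of Section~\ref{sec:invariant}, another question is whether the condensate can decay by tunneling.

The family that approaches linearized gravity differs from it for stationary currents. Mixing with the antisymmetric field, or an anisotropic condensate, might change this. Finally, the same mechanism may apply to gauge theories of higher multipole moments, whose curvatures can also take constant values without breaking translations.

\appendix

\section{Evolution of small perturbations}
\label{app:evolution}

We use the standard energy method for symmetrizable hyperbolic systems \cite{Majda}, keeping track of the non-local operator ${\cal K}$. Write $(\omega_{ij},F_{ijk})=D(h_{0i},h_{ij})$, where $D$ is a first-order spatial operator with constant coefficients. It annihilates the terms that $h_{00}$ and the longitudinal part of $h_{0i}$ contribute to the velocities. For admissible data, Hamilton's equations thus become
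\begin{equation}\label{eqY}
\dot Y={\cal J}\left({\cal V}_Y(Y)+{\cal K}Y\right)\ ,\qquad
{\cal J}=\begin{pmatrix}0&-D^\dagger\\ D&0\end{pmatrix}\ .
\end{equation}
The operator ${\cal J}$ is antisymmetric, so ${\cal E}$ is conserved. Its image consists of admissible data.

Let ${\cal S}={\cal V}_{YY}(Y)+{\cal K}$. Spatial derivatives of admissible data are admissible. By Subsection~\ref{sec:nonlinear}, the quantity
\begin{equation}
{\cal N}={\cal E}+\frac12\sum_{1\leq|\alpha|\leq3}\langle\p^\alpha Y,{\cal S}\,\p^\alpha Y\rangle
\end{equation}
is then bounded above and below by positive multiples of $\|Y\|_3^2$ when $\sup|Y|$ is small. Differentiating \eqref{eqY},
\begin{equation}
\p^\alpha\dot Y={\cal J}({\cal S}\,\p^\alpha Y+r_\alpha)\ ,\qquad r_\alpha=\p^\alpha{\cal V}_Y-{\cal V}_{YY}\,\p^\alpha Y\ .
\end{equation}
The term with the most derivatives cancels by the antisymmetry of ${\cal J}$, leaving
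\begin{equation}
\dot{\cal N}=\sum_\alpha\left[\langle{\cal S}\,\p^\alpha Y,{\cal J}r_\alpha\rangle+\frac12\langle\p^\alpha Y,\dot{\cal S}\,\p^\alpha Y\rangle\right]\ .
\end{equation}
Each term of ${\cal J}r_\alpha$ is a bounded function of $Y$ times at least two differentiated factors of $Y$, with at most four derivatives in total. In three dimensions $\|Y\|_3$ controls $\sup|Y|$, $\sup|\p Y|$ and the $L^4$ norm of $\p^2Y$. For small $\|Y\|_3$, and with $C$ a generic constant, we get $\|{\cal J}r_\alpha\|_0\leq C\|Y\|_3^2$. We also have $\sup|\dot Y|\leq C\|\dot Y\|_2\leq C\|Y\|_3$, which bounds $\dot{\cal S}$. Therefore
\begin{equation}
|\dot{\cal N}|\leq C{\cal N}^{3/2}\ .
\end{equation}
It follows that ${\cal N}(t)\leq4{\cal N}(0)$ for $|t|\leq1/(C\sqrt{{\cal N}(0)})$. The smallness assumption is preserved on this interval, and we obtain \eqref{evolution}.

The estimate is unchanged if ${\cal J}$ is multiplied by a sharp momentum cutoff, which turns \eqref{eqY} into an ordinary differential equation in the Sobolev space. The uniform bounds on $\|Y\|_3$ and $\|\dot Y\|_2$ give a solution by compactness as the cutoff is removed. The difference $Z$ of two solutions obeys $\dot Z={\cal J}\bar{\cal S}Z$, where $\bar{\cal S}$ is the average of ${\cal S}$ along the segment joining them. Then $\frac{d}{dt}\langle Z,\bar{\cal S}Z\rangle=\langle Z,\dot{\bar{\cal S}}Z\rangle$. Gronwall's inequality gives uniqueness and continuous dependence on the data in $L^2$.

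\section{Deformations of the gauge symmetry}
\label{app:cubic}

We adapt the closure method of \cite{Wald}, which was applied to the related partially massless symmetry in de Sitter space in \cite{Rosen}. The use of parameters that leave the vacuum invariant follows \cite{Joung}. Suppose that
\begin{equation}
S=S_0+S_1+S_2+\dots\ ,\qquad \delta_\lambda h=\p\p\lambda+R(h,\lambda)+R_2(h,h,\lambda)+\dots\ ,
\end{equation}
satisfy $\delta_\lambda S=0$, where $S_0$ is the free action and $S_n$ has degree $n+2$ in $h$. Each term is built with $\eta_{\mu\nu}$ and finitely many derivatives. For fields that depend only on time,
\begin{equation}\label{rest}
L_{\rm free}=g\,\dot h_{ij}\dot h_{ij}-g_1(\dot h_{ii})^2+g_2\,\dot h_{0i}\dot h_{0i}\ .
\end{equation}
Since $g_2\neq0,\,g_1,\,-2g_1$, the kernel of the kinetic operator $\Delta(k)$ at timelike momentum is spanned by $k_\mu k_\nu$.

\paragraph{Constant parameter.}
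The map $Zh=R(h,1)$ is a symmetry of $S_0$. The matrix $\Delta Z$ is even in $k$, so it must be antisymmetric. It annihilates $k_\mu k_\nu$ on one side, and hence on both. In the rest frame it is then a rotationally invariant antisymmetric form on spins $2\oplus1\oplus0$. Each spin appears once, so this form vanishes. Thus $Zh=\p\p\phi$ for a local scalar $\phi$ linear in $h$, and the redefinition $\lambda\to\lambda-\phi\lambda$ sets $R(h,1)=0$.

In particular, $R$ has no term without derivatives. A cubic potential would then be invariant by itself, so its derivative $J^{\mu\nu}(h)$ would obey $\p_\mu\p_\nu J^{\mu\nu}=0$ identically. Evaluating this on plane waves of arbitrary momentum gives $J^{\mu\nu}=0$. The invariance conditions split by the number of derivatives. Through second order, those with four derivatives now involve only the two-derivative parts of $S_1$, $S_2$, $R$ and $R_2$, to which we restrict.

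\paragraph{First order.}
The commutator of two gauge transformations is a symmetry. Its field-independent part lies in the kernel of $\Delta$ for arbitrary parameters. Antisymmetry and the number of derivatives then require
\begin{equation}
R(\p\p\lambda,\lambda')-R(\p\p\lambda',\lambda)=c\,\p\p\left(\lambda\,\p^2\lambda'-\lambda'\,\p^2\lambda\right)\ .
\end{equation}
Setting $\lambda'=1$ gives $c=0$. Taking $\lambda'$ linear in $x$ shows that the coefficient of $\p^\rho\lambda$ in $R$ is gauge invariant. The rest of $R$ is an algebraic bilinear $Q(h,\p\p\lambda)$, which must be symmetric. It is removed by $h\to h-\frac12Q(h,h)$. We are left with
\begin{equation}
R_{\mu\nu}=\p^\rho\lambda\left(y_1F_{\rho(\mu\nu)}+y_2\,\eta_{\rho(\mu}H_{\nu)}+y_3\,\eta_{\mu\nu}H_\rho\right)\ .
\end{equation}
For $\lambda=n\cdot x$, with $n$ a constant vector, this defines a linear symmetry $R_n$ of $S_0$.

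\paragraph{Second order.}
The commutator now starts at linear order in $h$. This term is a symmetry of $S_0$, so it maps solutions to solutions. Apply it to the graviton $h_{\mu\nu}=e_\mu e_\nu e^{ik\cdot x}$, where $k^2=k\cdot e=e^2=0$, with parameters $e^{ip\cdot x}$ and $e^{ip'\cdot x}$. Whenever $k+p+p'$ is timelike, the result has zero curvature. The amplitude of that curvature is a polynomial in $p$ and $p'$, so it vanishes identically. Differentiating at $p=p'=0$ gives linear parameters, for which $R_2$ drops out. Hence $[R_n,R_{n'}]h$ must have zero curvature.

The polarizations $e_\mu e_\nu$ and $k_{(\mu}e_{\nu)}$ both have $H_\mu=0$. Up to multiples of $k_\mu k_\nu$,
\begin{equation}
\begin{split}
R_n\,e_\mu e_\nu&=iy_1\left[(n\cdot k)\,e_\mu e_\nu-(n\cdot e)\,k_{(\mu}e_{\nu)}\right]\ ,\\
R_n\,k_{(\mu}e_{\nu)}&=\frac{iy_1}{2}(n\cdot k)\,k_{(\mu}e_{\nu)}\ .
\end{split}
\end{equation}
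Therefore
\begin{equation}
[R_n,R_{n'}]\,e_\mu e_\nu=-\frac{y_1^2}{2}\left[(n\cdot k)(n'\cdot e)-(n'\cdot k)(n\cdot e)\right]k_{(\mu}e_{\nu)}\ .
\end{equation}
In linearized gravity this would be pure gauge. Here it is a physical helicity-1 mode, with curvature proportional to $(k_\mu e_\nu-k_\nu e_\mu)k_\rho$. We conclude that $y_1=0$.

Finally, take $n$ spatial and fields that depend only on time. Then
\begin{equation}
\delta h_{ij}=-y_2\,n_{(i}\dot h_{j)0}-y_3\,\delta_{ij}\,n_l\dot h_{0l}\ ,\qquad \delta h_{0i}=-\frac{y_2}{2}\,n_i\dot h_{ll}\ .
\end{equation}
The variation of \eqref{rest} contains a single term with the traceless part of $h_{ij}$, and it forces $gy_2=0$. The remaining term forces $(2g_1+g_2)y_3=0$. Thus $R=0$, and the cubic vertex is invariant up to a total derivative under the undeformed transformation. By Appendix~C of \cite{ACHM}, no non-trivial two-derivative vertex has this property.

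\end{document}
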